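# A direct proof of the existence h-principle for regular Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazarev proved that in a Weinstein domain of dimension at least six, every formal Lagrangian embedding of a manifold with boundary is formally isotopic to a regular Lagrangian. His proof rests on the h-principles for loose Legendrians, flexible Weinstein structures and flexible Lagrangians. We give a short proof that uses none of them. It needs only immersion theory, elementary Weinstein handle moves, the Whitney trick and Hudson's theorem that concordance implies isotopy.

## 1. Introduction

A *Weinstein domain* $(W^{2n},\lambda,\phi)$ is a compact manifold with a symplectic form $\omega=d\lambda$ whose Liouville field $Z$ is gradient-like for the Morse function $\phi$, with $\partial W$ the regular top level of $\phi$. Weinstein homotopies may pass through birth–death points. Embeddings of a compact manifold $L^n$ in $W$ are transverse to $\partial W$ and meet it exactly along $\partial L$.

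A *formal Lagrangian embedding* $(f,\Phi)$ is an embedding $f:L\to W$ with a path $\Phi_t:TL\to TW$ of monomorphisms (fibrewise injective bundle maps) covering $f$, such that $\Phi_0=df$ and $\Phi_1$ has Lagrangian images. A *formal isotopy* is a path of such objects.

Call an embedding $f$ *tangent* if $f^*\lambda=0$, that is, if $f(L)$ is Lagrangian and $Z$ is tangent to it. A Lagrangian embedding with Legendrian boundary is *regular* if it becomes tangent after a Weinstein homotopy during which it stays Lagrangian [EGL, Definition 2.1].

**Theorem** (Lazarev [L1, Theorem 1.1]). *Let $W^{2n}$ be a Weinstein domain with $n\ge3$, and let $L^n$ be a compact manifold each of whose components has non-empty boundary. Then every formal Lagrangian embedding of $L$ in $W$ is formally isotopic to a regular exact Lagrangian embedding with Legendrian boundary.*

Nothing is assumed about orientability or fundamental groups. The boundary hypothesis must be read componentwise, as in [EGL], because the standard ball contains no closed exact Lagrangian.

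### The known proof

To my knowledge the only proof in the literature is that of [L1], which is still the reference in recent work such as [BRW]. It is a short deduction from two substantial theorems.

* **The case of flexible $W$**, due to Eliashberg, Ganatra and Lazarev [EGL, Theorem 4.2]. This uses Smale's handle trading and the existence and uniqueness theorems for flexible Weinstein structures [CE, Theorems 13.1 and 14.3]. The uniqueness theorem depends on Murphy's h-principle for loose Legendrians [Mu].
* **Lazarev's decomposition** of any $W$ into a flexible domain and a smoothly trivial Weinstein cobordism [L2]. This uses Murphy's theorem again, together with the Legendrian handle-slide calculus of [CM].

### What is new

The proof below replaces the deduction, both theorems, and the flexibility theory beneath them. Its only symplectic or contact h-principle is Gromov's for Legendrian *immersions*. It never needs a theorem saying that two formally equivalent Legendrian knots or Weinstein structures are equivalent. Instead it constructs the Weinstein homotopy directly: one cancelling pair of handles for each handle of $L$, then finger moves of attaching spheres.

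There are four steps.

1. Build a tangent embedding $g$ with $dg$ homotopic to $\Phi_1$, ignoring its isotopy class.
2. By general position, make $f$ equal to $g$ in the subcritical part of $W$. What remains of $L$ is a collar.
3. Remove the intersections of this collar with the cores of the $n$-handles.
4. Straighten the collar along the Liouville flow.

A collar carries no formal data, so there is no formal class to track in Steps 3 and 4.

Several ingredients are borrowed. Attaching handles to $W$ and $L$ together comes from [EGL, §2]. Following such a handle by a cancelling one appears in [CET] and [GPS]; see also [BRW, §2.1]. Our choice of the cancelling handle imitates surgery below the middle dimension. Extending a Lagrangian past handles by general position is used in [L1]. That crossing an attaching sphere changes a Lagrangian by a co-core is familiar from [GPS] and [L3], and motivates Step 3.

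## 2. Tools

We use general position, smooth and Legendrian isotopy extension, the theorems of Darboux, Gray and Moser, and the following five classical results. In a homotopy of monomorphisms the underlying map may move freely, unless we specify it.

**(T1) Smale–Hirsch** [Hi]. If $\dim N<\dim M$, every path of monomorphisms $TN\to TM$ between the differentials of two immersions is homotopic, rel endpoints, to $df_s$ for a path of immersions $f_s$.

**(T2) Gromov** ([Gr]; [EM, §16.1]). Let $(Y^{2m+1},\xi)$ be a contact manifold, $N^m$ a compact manifold, and $G:TN\to\xi$ a monomorphism with Lagrangian images. Suppose $G$ is the differential of a Legendrian immersion near a closed ball in $N$. Then $G$ is homotopic, through such monomorphisms and rel the ball, to the differential of a Legendrian immersion $C^0$-close to the map underlying $G$.

Since $2m<2m+1$, a generic Legendrian immersion is an embedding and misses any given finite union of $m$-dimensional submanifolds.

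**(T3) Weinstein handles** ([We]; [CE]). The model $k$-handle lies in $(\mathbb R^{2n},\sum dx_i\wedge dy_i)$, with
$$Z=\sum_{i\le k}(-x_i\partial_{x_i}+2y_i\partial_{y_i})+\tfrac12\sum_{i>k}(x_i\partial_{x_i}+y_i\partial_{y_i}).$$
Its core is the unit disc in the coordinates $x_1,\dots,x_k$, and its co-core is $\{x_1=\dots=x_k=0\}$. The plane $\mathbb R^n=\{y=0\}$ is tangent.

* *Attaching.* Regard $S^{k-1}\times D^{n-k}$ as a subset of $\mathbb R^n$. Given a Legendrian embedding $e:S^{k-1}\times D^{n-k}\to\partial W$, the handle can be attached along a thin neighbourhood of $e(S^{k-1}\times0)$, by a map that extends $e$ there and matches the Liouville forms.
* *Cancelling* [CE, Proposition 12.22]. Suppose a $k$-handle is followed by a $(k+1)$-handle whose attaching sphere meets the belt sphere of the first once, transversally. The resulting cobordism is Weinstein homotopic, rel its boundary, to one without zeros of $Z$.
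* *Ordering.* General position of attaching spheres gives, after a Weinstein homotopy:

  $(*)$ no trajectory runs from a zero of index $n$ to another zero.

  Given $(*)$, one can deform $\phi$, keeping $\lambda$ fixed, so that the zeros of index $n$ lie above all others [CE, Lemma 9.45].

**(T4) Whitney trick** ([Wh]; [Mi, §6]). Let $A$ and $\Delta$ be transverse, properly embedded $n$-manifolds in an oriented $2n$-manifold, $n\ge3$. Suppose two intersection points are joined by a path in $A$ and a path in $\Delta$ that form a null-homotopic loop. Suppose the points have opposite signs when $A$ and $\Delta$ are oriented along these paths. Then a compactly supported isotopy of $A$ removes the two points and leaves the intersection otherwise unchanged.

**(T5) Hudson** ([Hu, Theorem 2.1 and Addendum 2.1.2]; see [GKK, §2.5] for this formulation). Let $P\subset M$ be closed manifolds with codimension at least three. Consider smooth embeddings $P\times[0,1]\to M\times[0,1]$ that equal the inclusion near $P\times0$ and meet $M\times i$ exactly along $P\times i$ for $i=0,1$. Every such embedding is isotopic to the inclusion through such embeddings.

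The *skeleton* $\operatorname{Sk}(W)$ is the union of the stable manifolds of $Z$. It is compact, and these manifolds have dimension at most $n$. The flow identifies $W\setminus\operatorname{Sk}(W)$ with $\partial W\times(-\infty,0]$, where $\lambda=e^r\lambda|_{\partial W}$.

### We may deform the Weinstein structure

A *pair* is a Weinstein structure on $W$ together with a formal Lagrangian embedding $(f,\Phi)$ for it. A pair is *solved* on a subset of $L$ if $f^*\lambda=0$ and $\Phi_t\equiv df$ near that subset.

For given $\omega$ and $f$, the datum $\Phi$ is a section of a fibration over $L$. By homotopy lifting, it can be carried along any Weinstein homotopy and any isotopy of $f$. It can be kept fixed near any compact set near which $\omega$ and $f$ do not change. We do this without further comment.

**Lemma 1.** *To prove the Theorem, it suffices to deform the given pair to one that is solved on all of $L$.*

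*Proof.* This is the usual Moser argument; compare [CE, Proposition 11.8]. Let $(\lambda_s,\phi_s,f_s,\Phi^s)$ be such a deformation. By Gray's theorem we may pull it back by a diffeotopy so that $\lambda_s|_{\partial W}=e^{u_s}\lambda_0|_{\partial W}$.

Choose functions $\rho_s$ with $\rho_0=0$, $\rho_s|_{\partial W}=-u_s$ and $d\rho_s(Z_s)\ge0$. The form $e^{\rho_s}\lambda_s$ has Liouville field $Z_s/(1+d\rho_s(Z_s))$, so it is Weinstein for $\phi_s$. This rescaling fixes the initial pair and keeps the final pair solved. We may therefore assume $u_s=0$.

After matching the Liouville collars by another diffeotopy, we have $\lambda_s=\lambda_0$ near $\partial W$. Moser's diffeotopy, which is the identity near $\partial W$, then makes $\lambda_s-\lambda_0$ exact.

Now $(f_s,\Phi^s)$ is a formal isotopy for the original symplectic form. It ends at an exact Lagrangian embedding with Legendrian boundary, and the homotopy $(\lambda_s,\phi_s)$ shows that this embedding is regular. ∎

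## 3. Step 1: a tangent embedding with the right differential

**Proposition 2.** *After a deformation of the pair, $(*)$ holds and there is a tangent embedding $g:L\to W$ such that $g(L)$ contains no zero of index $n$, and $dg$ is homotopic to $\Phi_1$ through Lagrangian monomorphisms.*

*Proof.* Since $L$ has no closed component, it has a handle decomposition $\emptyset=L_0\subset\dots\subset L_l=L$ with all indices less than $n$. We do not distinguish $L_j$ from the result of adding a collar to it. We construct domains $W=W_0\subset\dots\subset W_l$ satisfying $(*)$, each obtained from the previous one by attaching a cancelling pair. We also construct tangent embeddings $g_j:L_j\to W_j$, containing no zero of index $n$, with $dg_j\simeq\Phi_1|_{L_j}$ as Lagrangian monomorphisms into $TW_j$.

Begin by arranging $(*)$ for $W$. Suppose $g_j$ has been constructed, and let $D$ be the core of the next handle of $L$, of index $k<n$. By homotopy extension, $\Phi_1$ is homotopic to a Lagrangian monomorphism $F:TL\to TW_j$ that equals $dg_j$ over $L_j$.

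*The first handle.* Composing $g_j$ with the attaching map of the handle of $L$ gives a Legendrian embedding $S^{k-1}\times D^{n-k}\to\partial W_j$. Attach a Weinstein $k$-handle $H$ along it, and put $W'=W_j\cup H$. The plane $\{y=0\}$ in $H$ extends $g_j$ to a tangent embedding $g':L_{j+1}\to W'$ that takes $D$ to the core of $H$.

Let $\mathcal F(W')$ be the bundle of Lagrangian frames, that is, of linear injections $\mathbb R^n\to T_wW'$ with Lagrangian image. Trivialize $TL|_D$. Then $dg'$ and $F$ give two maps $D\to\mathcal F(W')$ that agree on $\partial D$. Together they form a sphere
$$\tau:S^k\to\mathcal F(W').$$
If $\tau$ becomes null-homotopic over a larger domain, then in that domain $dg'\simeq F$ over $L_j\cup D$, and hence over $L_{j+1}$. We will kill $\tau$ with a handle that cancels $H$.

*Moving $\tau$ to the boundary.* The underlying map $\sigma:S^k\to W'$ meets the co-core of $H$ once, transversally, at the centre $s_0$ of the core. Near $s_0$, translate $\sigma$ slightly in the $x_n$-direction. Since $k<n$, this moves it off the skeleton there while keeping it inside $g'(L_{j+1})$. Elsewhere perturb $\sigma$ off $\operatorname{Sk}(W')$, using $k+n<2n$.

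Now push $\sigma$ along the flow into $\partial W'$, and carry $\tau$ along. The new $\sigma$ meets the belt sphere of $H$ only at $s_0$, and transversally. Near $s_0$ it is an embedding into the Legendrian $g'(\partial L_{j+1})$.

*Making it Legendrian.* Let $\xi$ be the contact structure on $\partial W'$. For $x\in S^k\subset\mathbb R^n$, consider the frames at $\sigma(x)$ that send $-x$ to $Z$ and $x^\perp$ into $\xi$. Up to homotopy, they sit in the space of all Lagrangian frames as $U(n-1)$ sits in $U(n)$. This inclusion is $(2n-2)$-connected, so we may assume that every $\tau(x)$ is such a frame.

Since $x^\perp=T_{(x,0)}(S^k\times D^{n-k-1})$, the maps $\tau(x)|_{x^\perp}$ extend to a monomorphism
$$G:T(S^k\times D^{n-k-1})\to\xi$$
with Lagrangian images. Near $(s_0,0)$, the map $\sigma$ extends to an embedding into $g'(\partial L_{j+1})$. As $U(n-1)$ is connected, we may assume that $G$ is the differential of this embedding there.

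By (T2) and general position, we obtain a Legendrian embedding $e:S^k\times D^{n-k-1}\to\partial W'$ such that:

* $de$ is homotopic to $G$;
* $e(S^k\times0)$ meets the belt sphere of $H$ once, transversally;
* $e$ misses $g'(\partial L_{j+1})$ and the unstable manifolds of the zeros of index $n$.

*The second handle.* Attach a $(k+1)$-handle along $e$ to obtain $W_{j+1}$. It cancels $H$. It is attached away from $g'(\partial L_{j+1})$, so $g'$ extends by the flow to a tangent embedding $g_{j+1}$. The only new zero on this Lagrangian has index $k<n$.

Consider the constant frame $(\partial_{x_1},\dots,\partial_{x_n})$ on the core of the second handle. At a boundary point $x$ of the core it sends $-x$ to $Z$ and agrees with $de$ on $x^\perp$. Its boundary values are thus homotopic to $\tau$. So $\tau$ is null-homotopic in $\mathcal F(W_{j+1})$, as required.

Condition $(*)$ persists. For the second handle this follows from the choice of $e$. The attaching sphere of the first lies in $g_j(L_j)$, which is compact, is invariant under the backward flow, and contains no zero of index $n$. This completes the induction.

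Finally, cancelling the pairs deforms $W_l$, rel $W$, to $W$ with a collar added. Absorb this collar into a thin collar of $\partial W$. Then the structure of $W_l$ arises from that of $W$ by a Weinstein homotopy supported in the thin collar. This homotopy leaves $\Phi_1$ unchanged off a collar of $\partial L$, so $g=g_l$ still satisfies $dg\simeq\Phi_1$. ∎

## 4. Step 2: solving the problem in the subcritical part

Using $(*)$, order the zeros so that a regular sublevel set $V$ of $\phi$ contains exactly those of index less than $n$. Write
$$Y=\partial V,\qquad C=W\setminus\operatorname{int}V,\qquad \Delta=\operatorname{Sk}(W)\cap C,\qquad K=\partial\Delta\subset Y.$$
Thus $\Delta$ is the disjoint union of the cores of the $n$-handles, and $K$ is their Legendrian attaching link.

Call a pair with such a decomposition *adapted* if:

* it is solved on $f^{-1}(V)$;
* $f^{-1}(C)$ is a closed collar of $\partial L$;
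* the Legendrian $\Lambda=f(L)\cap Y$ is disjoint from $K$.

**Proposition 3.** *The pair can be deformed to an adapted pair.*

*Proof.* The embedding $g$, with the constant path $dg$, is adapted. Indeed, $Z$ is tangent to $g(L)\cap C$ and has no zero there, so its trajectories in $g(L)\cap C$ all run from $Y$ to $\partial W$. It therefore suffices to arrange that $f^{-1}(V)=g^{-1}(V)$, and that $(f,\Phi)=(g,dg)$ near this set.

Let $\Sigma=g^{-1}(\operatorname{Sk}(V))$. This compact subset of $\operatorname{int}L$ is the union of the stable manifolds of $Z|_{g(L)}$, which have dimension at most $n-1$.

Let $G_s$ be a path of Lagrangian monomorphisms from $\Phi_1$ to $dg$. Apply (T1), over $\operatorname{int}L$, to the concatenation of $\Phi_t$ and $G_s$. We obtain immersions $f_s$ from $f$ to $g$, and a square of monomorphisms $\Phi^s_t$ with
$$\Phi^0_t=\Phi_t,\qquad \Phi^s_0=df_s,\qquad \Phi^s_1=G_s,\qquad \Phi^1_t=dg.$$
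Parallel transport in the $t$-direction, for a unitary connection on $TW$, makes $\Phi^s_t$ cover $f_s$. It keeps $\Phi^s_1$ Lagrangian and does not change the other three sides. So $(f_s,\Phi^s)$ is a path of formal Lagrangian immersions from $(f,\Phi)$ to $(g,dg)$.

Since $2(n-1)+1<2n$, for a generic such path every $f_s$ is injective on $\Sigma$. Hence all the $f_s$ embed a fixed neighbourhood of $\Sigma$. Isotopy extension and homotopy lifting give a formal isotopy on all of $L$, after which $(f,\Phi)=(g,dg)$ near $\Sigma$.

Since $n+(n-1)<2n$, a perturbation of $f$ away from $\Sigma$ gives $f^{-1}(\operatorname{Sk}(V))=\Sigma$. Let $N$ be an open neighbourhood of $\Sigma$ on which $(f,\Phi)=(g,dg)$. The compact set $f(L\setminus N)\cup g(L\setminus N)$ misses $\operatorname{Sk}(V)$.

Compose $\phi$ with the flow of $Z$, cut off near $\partial W$, for a long time. This is a Weinstein homotopy that fixes $\lambda$ and shrinks $V$ into any given neighbourhood of $\operatorname{Sk}(V)$. We can thus achieve $f^{-1}(V)=g^{-1}(V)\subset N$. ∎

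## 5. Step 3: moving the collar off the cores

We first show that one Legendrian can be pushed through another exactly once, along any path and with either sign.

**Lemma 4 (finger move).** *Let $K$ and $\Lambda$ be disjoint closed Legendrians in a contact manifold $Y^{2m+1}$. Let $B\subset K$ and $B'\subset\Lambda$ be oriented open $m$-discs, and let $\gamma$ be a path from $B$ to $B'$. There is a contact isotopy $\psi_t$, with $\psi_0=\mathrm{id}$, such that:*

1. *the map $K\times[0,1]\to Y$, $(y,t)\mapsto\psi_t(y)$, meets $\Lambda$ at a single point $(b,t_0)$, and $b\in B$, $0<t_0<1$, $\psi_{t_0}(b)\in B'$;*
2. *this intersection is transverse and has a prescribed sign;*
3. *the path $\psi_t(b)$, $0\le t\le t_0$, is homotopic to $\gamma$ through paths from $B$ to $B'$.*

*Proof.* We start with a model in $(\mathbb R^{2m+1},dz-p\,dq)$. Let $\beta(q)\ge0$ be a bump function with compact support in $\{q_1>0\}$, whose only critical point in $\{\beta>0\}$ is a nondegenerate maximum of value $2$. For $\varepsilon>0$ put
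$$u_t(q)=q_1\bigl(1-t\,\beta(q/\varepsilon)\bigr),\qquad P_t=\{p=du_t(q),\ z=u_t(q)\},\qquad 0\le t\le1.$$
The Legendrian $P_t$ meets $\{p=z=0\}$ where $u_t=0$ and $du_t=0$. Outside the support of the bump, $du_t=dq_1\ne0$. Inside it, the two equations say $t\beta=1$ and $d\beta=0$. So there is exactly one crossing, at $t=1/2$. It is transverse, because there $\partial_tu_t\ne0$ and the Hessian of $u_t$ is nondegenerate.

We have $|du_t|\le R$ for some $R$ independent of $\varepsilon$. Hence, for small $\varepsilon$, the motion takes place in any given neighbourhood of the $m$-disc
$$E=\{q=0,\ z=0,\ |p|\le R\}.$$
This disc meets $P_0$ in a single point $o$.

Now choose a Darboux ball $U$ about the endpoint of $\gamma$, with $\Lambda\cap U=\{p=z=0\}\subset B'$. Using the dilations $(cq,cp,c^2z)$, we may assume that $U$ contains $E$. Extend $\gamma$ inside $U$ to end at $o$, and perturb it off $\Lambda$.

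By a contact isotopy supported in $Y\setminus\Lambda$, move the initial point of $\gamma$ along this path to $o$. Then make the germ of $K$ at $o$ equal to that of $P_0$, with either orientation. This is possible because any two parametrized Legendrian germs at a point are isotopic: such a germ is determined by its Lagrangian projection, rescaling deforms that projection to a linear map, and the space of Lagrangian frames is connected.

Since $2m<2m+1$, a small Legendrian perturbation away from $o$ gives $K\cap E=\{o\}$. Then $K$ coincides with $P_0$ in a neighbourhood of $E$. For small $\varepsilon$, replacing $P_0$ by $P_t$ there is a Legendrian isotopy of $K$. Extend it to a contact isotopy.

The combined isotopy has exactly one crossing, and its sign is determined by the orientation we chose. The crossing point follows $\gamma$ and then stays in $U$, which gives (3). ∎

**Proposition 5.** *An adapted pair can be deformed to an adapted pair for which the collar $A=f(L)\cap C$ misses $\Delta$.*

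*Proof.* Perturb $f$ in $\operatorname{int}C$ so that $A$ is transverse to $\Delta$. We show how to reduce the finite number of intersection points by one.

Let $x\in A\cap\Delta$. Choose a path in $\Delta$ from $K$ to $x$, and a path in $A$ from $x$ to $\Lambda$. Orient $\Delta$ and $A$ along these paths. Up to homotopy, $C$ is $Y$ with $n$-cells attached. So the composite path is homotopic in $C$, rel endpoints, to a path $\gamma$ in $Y$. Let $\psi_t$ be given by Lemma 4 for $\gamma$, with a sign to be chosen below. Take $\psi_t$ constant near $t=0$ and $t=1$.

We realize $\psi_t$ by a Weinstein homotopy in the standard way [CE, Lemma 12.5]. Take a thin collar $Y\times[0,1]\subset C$ of $Y=Y\times0$, with coordinate $r$, in which $\phi$ depends only on $r$ and the trajectories are vertical. In this collar
$$A=\Lambda\times[0,1],\qquad \Delta=K\times[0,1],\qquad \lambda=e^h\alpha,$$
where $\alpha=\lambda|_Y$ and $\partial_rh>0$.

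Put $\Psi(y,r)=(\psi_{1-r}(y),r)$. For a large constant $M$, there is a function $h'$ with $\partial_rh'>0$ such that $\Psi_*(e^{h'}\alpha)$ equals $\lambda$ near $r=0$ and $e^M\lambda$ near $r=1$. Replace $\lambda$ by this form in the collar and by $e^M\lambda$ above it. The new trajectories in the collar are $r\mapsto\Psi(y,r)$, so the new form is Weinstein for $\phi$. The possible $(h',M)$ form a convex set. Hence contracting $\psi_t$ to the constant isotopy joins the new structure to the old one by a Weinstein homotopy fixed near $V$.

The embedding $f$ has not changed, and the pair is still adapted because $\psi_1(K)$ misses $\Lambda$. The cores have changed only in the thin collar, where they are now $\Psi(K\times[0,1])$. By Lemma 4 they meet $A$ in exactly one new point $x'$, transversally.

Join $x$ to $x'$ in $\Delta$ and in $A$ by following the chosen paths and then trajectories in the thin collar, vertical ones for $A$ and the new ones for $\Delta$. By Lemma 4(3) and the choice of $\gamma$, the resulting loop is null-homotopic in $C$. Choose the sign in Lemma 4 so that $x$ and $x'$ have opposite signs.

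The Whitney trick (T4), applied in $\operatorname{int}C$, removes both points. The pair remains adapted and has one intersection point fewer than at the start. ∎

## 6. Step 4: straightening the collar

*Proof of the Theorem.* By Propositions 2, 3 and 5, we may assume that the pair is adapted and that $A$ lies in
$$W\setminus\operatorname{Sk}(W)=\partial W\times(-\infty,0].$$
Each trajectory meets $Y$ at most once, and transversally. So the flow carries $\Lambda$ diffeomorphically onto an embedded Legendrian $\Lambda_+\subset\partial W$. Since $Z$ is tangent to $f(L)\cap V$, the part of $f(L)$ outside the skeleton is the union of $A$ and the backward trajectories of $\Lambda$.

Choose $T$ with $A\subset\partial W\times(-T,0]$, and put
$$A'=f(L)\cap\bigl(\partial W\times[-T,0]\bigr).$$
This is the collar $A$ lengthened along the flow. It is therefore an embedded copy of $\Lambda_+\times[-T,0]$ that agrees with the product near the bottom and has its other end in $\partial W\times0$.

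The codimension is $n\ge3$. By (T5), we can isotope $A'$ to the product $\Lambda_+\times[-T,0]$, keeping it fixed near the bottom. The form $\lambda$ vanishes on this product, so now $f^*\lambda=0$ on all of $L$.

The rest of $L$ has not moved, and $\Phi_t\equiv df$ there. That part is the complement of a collar, so its closure is a deformation retract of $L$. Two sections of a fibration that agree over a deformation retract are homotopic. Hence $\Phi$ can be deformed to the constant path $df$.

The pair is now solved on all of $L$, and Lemma 1 completes the proof. ∎
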